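\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\av}{Av}
\DeclareMathOperator*{\essinf}{ess\,inf}

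\begin{document}

\title[Large deviations for exclusion processes with reactions]
{Dynamical large deviations for exclusion processes with arbitrary
boundary and bulk reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gradient symmetric exclusion processes in weak contact with
reservoirs, on a bounded Lipschitz domain of $\bb R^d$ or on the torus.
The reservoirs act through arbitrary local rules. They may sit on the
boundary, which gives nonlinear Robin conditions, in the bulk, or along
any measure with growth exponent larger than $d-2$. We prove a full
large deviations principle for the joint law of the density, the current
and the reservoir fluxes. The rates of the reservoirs need not be
reversible, concave, monotone or strictly positive, and the initial
profile need not be regular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

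\section{Introduction}

In macroscopic fluctuation theory, the free energy and the current
statistics of a driven diffusive system are obtained from the cost of
its space-time trajectories \cite{MFT}. The rigorous input is a
dynamical large deviations principle. For the symmetric exclusion
process on the torus it is due to Kipnis, Olla and Varadhan \cite{KOV}.
Reservoirs strong enough to fix the boundary density were included in
\cite{BDGJL03,BLM,FLM}, and the current in \cite{BDGJL07}.

Weak reservoirs lead to Robin boundary conditions \cite{BMNS}. The
boundary density then fluctuates, and the rate functional acquires a
boundary term of Poisson type. Franco, Gon\c calves, Landim and Neumann
\cite{FGLN} proved the large deviations principle for the density of the
one-dimensional simple exclusion process with one reservoir site at each
end. The corresponding stationary problem is solved in \cite{DHS,BEL}.
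Bouley and Landim \cite{BL} extended \cite{FGLN} to one-dimensional
gradient dynamics, for initial profiles of class $C^{2+\beta}$ which
satisfy the boundary conditions. Landim, Mangi and Salvador \cite{LMS}
treated non-reversible boundary rules, again in dimension one. Bodineau
and Derrida \cite{BD} recently examined how the geometry of the contacts
affects the current in higher dimensions, where their discussion of
macroscopic large deviations is heuristic.

A term of Poisson type also appears when particles are created and
destroyed in the bulk. For these reaction-diffusion models,
Jona-Lasinio, Landim and Vares \cite{JLV} obtained the upper bound, and
the lower bound for smooth trajectories. The full lower bound was proved
in dimension one by Bodineau and Lagouge \cite{BoL}, who also studied
the currents, for concave and monotone creation and destruction rates,
and by Landim and Tsunoda \cite{LT} for concave rates. The problem of
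removing concavity is raised in \cite{BL}.

This article handles both situations in one theorem, valid in every
dimension. The conservative dynamics is of gradient type, the domain is
Lipschitz and the initial profile is measurable. The reservoirs follow
any finite family of local rules, which may change several sites at once
and whose macroscopic rates may vanish to any order at densities $0$ and
$1$. They are distributed according to measures which give mass
$O(r^{d-2+\kappa})$, $\kappa>0$, to balls of radius $r$. The principle
holds jointly for the density, the current and the flux of each rule. By
contraction, it contains the large deviations principles of
\cite{FGLN,BL} and removes the concavity hypothesis from that of
\cite{LT}. Non-gradient dynamics and strong reservoirs are not
considered.

The main difficulty is the lower bound. In \cite{FGLN,BL} a trajectory
is approximated by smooth ones, with the help of a decomposition of the
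rate functional which uses that the boundary has two points. We do not
smooth the trajectory. We let the perturbed jump rates depend on the
density in a mesoscopic box, so as to cancel the dependence of the
reaction rates on the density. The limiting equation then has monotone
reaction terms, whatever the original rates were, and an $L^1$ estimate
keeps all its solutions close to the target. The second ingredient is a
discrete trace inequality, which gives local equilibrium along singular
measures.

Several tools are borrowed. The initial layer and the convex combination
in Lemma \ref{l-dense} follow \cite{QRV,BLM,FGLN}. The $L^1$ comparison
argument is classical, and its use for large deviations lower bounds was
developed by Fehrman and Gess \cite{FG}. Perturbations depending on
local averages occur, for a different purpose, in non-gradient models
\cite{BFG}. Replacing occupation variables one at a time is customary
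for slow boundaries in dimension one \cite{BMNS,EGN}. Both bounds are
expressed through relative entropy, as in \cite{M}.

\section{Notation and Results}

\subsection*{The model}

Let $d\ge1$, and let $\Omega$ be a bounded connected open subset of
$\bb R^d$ with Lipschitz boundary, or the torus $(\bb R/\bb Z)^d$.
Particles live on a subset $\Lambda_N$ of the lattice $N^{-1}\bb Z^d$,
and configurations are denoted by $\eta\in\{0,1\}^{\Lambda_N}$. A
\emph{bond} is a pair $b=(x,x+e_j/N)$ of sites of $\Lambda_N$. We fix a
constant $C_0$ and assume the following for all large $N$.

\begin{itemize}
\item[\bf(H1)] $\Omega\cap N^{-1}\bb Z^d\subset\Lambda_N\subset
\{x:\dist(x,\Omega)\le C_0/N\}$, and any $x,y\in\Lambda_N$ are joined by
a chain of at most $C_0N|x-y|$ bonds.
\end{itemize}

For a box or the torus one may take
$\Lambda_N=\Omega\cap N^{-1}\bb Z^d$. In general one may take the
centers of the closed lattice cubes which meet $\Omega$, because the
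inner and Euclidean distances of a Lipschitz domain are comparable. Let
$\Lambda_N^o$ be the set of sites of $\Lambda_N$ at distance more than
$C_0/N$ from $\partial\Omega$. Then
$|\Lambda_N\setminus\Lambda^o_N|=O(N^{d-1})$.

For a cylinder function $f$ on $\{0,1\}^{\bb Z^d}$, let
$\tau_xf(\eta)=f((\eta_{x+z/N})_z)$, and let $\widetilde f(\rho)$ be the
mean of $f$ under the Bernoulli product measure of density $\rho$. Fix
strictly positive cylinder functions $c_1,\dots,c_d$ such that $c_j$
does not depend on $\eta_0,\eta_{e_j}$ and
\begin{equation}\label{grad}
c_j(\eta)\,(\eta_0-\eta_{e_j})=\sum_{k=1}^d
\big\{h_{jk}(\eta)-h_{jk}(\eta_{\,\cdot\,+e_k})\big\}
\end{equation}
for some cylinder functions $h_{jk}$. We take $C_0$ larger than the
ranges of all the functions in \eqref{grad}. Simple exclusion
corresponds to $c_j=1$. The exchange rates $c_b=c_b^N(\eta)$ are
essentially arbitrary near the boundary:

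\begin{itemize}
\item[\bf(H2)] $C_0^{-1}\le c_b\le C_0$, and $c_b$ does not depend on
the occupation of the endpoints of $b$. If $b=(x,x+e_j/N)$ and
$x\in\Lambda_N^o$, then $c_b=\tau_xc_j$.
\end{itemize}

The compressibility, the diffusion matrix and the mobility are
\[
\chi(\rho)=\rho(1-\rho),\qquad
D(\rho)={\rm diag}\big(\widetilde c_1(\rho),\dots,\widetilde c_d(\rho)\big),
\qquad \sigma(\rho)=\chi(\rho)D(\rho).
\]

The reservoirs are described by $\ell$ \emph{reactions}. Reaction $i$
consists of a finite set $A_i\subset\bb Z^d$, two distinct patterns
$\xi_i,\xi_i'\in\{0,1\}^{A_i}$, and a measure $\mu_i^N$ on
$\{x\in\Lambda_N:x+A_i/N\subset\Lambda_N\}$. When $\eta$ shows the
pattern $\xi_i$ on $x+A_i/N$, this pattern is replaced by $\xi_i'$ at
rate $N^d\mu_i^N(x)$. Call $\eta^{i,x}$ the resulting configuration. Let
$f_i$ be the indicator of the pattern $\xi_i$, and put
\[
k_i=|\xi_i'|-|\xi_i|,\qquad
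r_i(\rho)=\widetilde f_i(\rho)=\rho^{|\xi_i|}(1-\rho)^{|A_i|-|\xi_i|},
\]
where $|\xi|$ is the number of particles of $\xi$. If $\eta^b$ is
obtained from $\eta$ by exchanging the endpoints of $b$, the generator
reads
\[
(\ms L_N\varphi)(\eta)=N^2\sum_bc_b(\eta)[\varphi(\eta^b)-\varphi(\eta)]
+N^d\sum_{i=1}^\ell\sum_x\mu_i^N(x)\,\tau_xf_i(\eta)\,
[\varphi(\eta^{i,x})-\varphi(\eta)].
\]

A sequence of measures $m^N$ on $\Lambda_N$ is \emph{admissible} if it
converges weakly and if, for some $C<\infty$ and $\kappa\in(0,1]$,
\begin{equation}\label{growth}
m^N(B(x,r))\le C\,r^{d-2+\kappa}\qquad\text{for all $x$ and all }
N^{-1}\le r\le1 .
\end{equation}
Here $B(x,r)$ is the open Euclidean ball. The limit is carried by
$\overline\Omega$ and satisfies \eqref{growth} for all $0<r\le1$.

\begin{itemize}
\item[\bf(H3)] Each sequence $\mu_i^N$ is admissible. Its limit is
denoted by $\mu_i$.
\end{itemize}

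Rates of order $N$ at the sites close to $\partial\Omega$ satisfy
\eqref{growth}, and so do rates of order $1$ at all sites. Every measure
on $\overline\Omega$ with the growth \eqref{growth} at all scales is a
possible $\mu_i$: move its mass to the nearest allowed site. In
dimension one, \eqref{growth} only bounds the total mass.

\subsection*{Density, current and fluxes}

Fix $T>0$, a measurable profile $\gamma:\Omega\to[0,1]$, and
configurations $\eta^N$ such that $N^{-d}\sum_x\eta^N_x\delta_x$
converges weakly to $\gamma\,dx$. The last hypothesis is void except for
two profiles.

\begin{itemize}
\item[\bf(H4)] If $\gamma=0$ a.e., some reaction has $\xi_i\equiv0$ and
$\mu_i\neq0$. If $\gamma=1$ a.e., some reaction has $\xi_i\equiv1$ and
$\mu_i\ne0$.
\end{itemize}

Let $\bb P_N$ be the law on $[0,T]$ of the process started from
$\eta^N$, in which each transition is recorded with its label $b$ or
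$(i,x)$. The expectation is $\bb E_N$. Fix a closed cube $\bb B$ which
contains $\Omega$ and all the sets $\Lambda_N$ (in the periodic case,
$\bb B=\Omega$). Write $\Omega_T=[0,T]\times\Omega$ and
$\bb B_T=[0,T]\times\bb B$, and view $\bb B_T$ as a subset of a flat
torus $\bb T$ of dimension $d+1$.

For $b=(x,x+e_j/N)$ and a vector field $G$, let
$s_b(\eta)=\eta_x-\eta_{x+e_j/N}$ and $G_b(t)=G_j(t,x)$. Define
\begin{gather*}
\pi^N_t=\frac1{N^d}\sum_x\eta_x(t)\,\delta_x,\qquad
J^N(G)=\frac1{N^{d+1}}\sum_{(t,b)}s_b(\eta(t-))\,G_b(t),\\
Q_i^N=\frac1{N^d}\sum_{(t,x)}\delta_{(t,x)} .
\end{gather*}
The second sum runs over the times and bonds of the exchanges, and the
third over the times and places at which reaction $i$ occurs. The triple
$X^N=(\pi^N,J^N,Q^N)$ belongs to the Polish space
\[
\ms X=D([0,T],\ms M)\times\mc H^{-d-2}(\bb T;\bb R^d)\times
\ms M_+(\bb B_T)^\ell .
\]
Here $\mc H^s$ is the $L^2$ Sobolev space, $\ms M_+$ is the space of
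finite positive measures with the weak topology, and $\ms M$ is the
compact set of measures in $\ms M_+(\bb B)$ of mass at most
$\sup_NN^{-d}|\Lambda_N|$. The first factor has the Skorohod topology.

\subsection*{The rate functional}

Let $\ms U$ be the set of functions $u:\Omega_T\to[0,1]$ which are
weakly continuous in time and have finite energy, that is,
$u\in L^2(0,T;\mc H^1(\Omega))$. By Lemma \ref{l-trace}, $u$ has a trace
in $L^2(dt\,d\mu_i)$. This trace is meant whenever $u$ is integrated
against $\mu_i$. The scalar product of $L^2(\Omega)$, and the integral
of a function against a measure, are written $\la\cdot,\cdot\ra$.

\begin{definition}
A \emph{path} is a triple $X=(u,J,q)$ with $u\in\ms U$,
$J\in L^2(\Omega_T;\bb R^d)$ and $0\le q_i\in L^1(dt\,d\mu_i)$, such
that
\begin{equation}\label{cont}
\la u_t,H\ra-\la u_s,H\ra=\int_s^t\Big\{\la J_r,\nabla H\ra
+\sum_ik_i\int q_i(r,\cdot)\,H\,d\mu_i\Big\}\,dr
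\end{equation}
for all $s<t$ and $H\in C^\infty(\overline\Omega)$. We identify $X$ with
the point $(u_t\,dx,\,J\,dt\,dx,\,(q_i\,dt\,d\mu_i)_i)$ of $\ms X$.
\end{definition}

Let $\Psi(q,r)=q\log(q/r)-q+r$, with $\Psi(0,r)=r$ and
$\Psi(q,0)=\infty$ for $q>0$. The cost of a path is
\begin{equation}\label{cost}
\begin{aligned}
I(X)&=\frac14\iint_{\Omega_T}[J+D(u)\nabla u]\cdot\sigma(u)^{-1}
[J+D(u)\nabla u]\,dx\,dt\\
&\quad+\sum_i\iint\Psi\big(q_i,r_i(u)\big)\,d\mu_i\,dt .
\end{aligned}
\end{equation}
Throughout, $0/0=0$ and $a/0=\infty$ for $a>0$. Set $I(X|\gamma)=I(X)$
if $X$ is a path with $u_0=\gamma$, and $I(X|\gamma)=\infty$ at all
other points of $\ms X$.

\subsection*{Dynamical large deviations principle}

\begin{theorem}\label{LDP}
Assume {\rm(H1)--(H4)}. The functional $I(\cdot|\gamma)$ has compact
level sets in $\ms X$. For every closed set $\mc C$ and every open set
$\mc O$ of $\ms X$,
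\begin{align*}
\limsup_{N\to\infty}\frac1{N^d}\log\bb P_N[X^N\in\mc C]
&\le-\inf_{X\in\mc C}I(X|\gamma),\\
\liminf_{N\to\infty}\frac1{N^d}\log\bb P_N[X^N\in\mc O]
&\ge-\inf_{X\in\mc O}I(X|\gamma).
\end{align*}
\end{theorem}

To state the result for the density alone, define for $u\in\ms U$, a
smooth function $H$, a vector field $G$ and functions
$F=(F_1,\dots,F_\ell)$,
\begin{align*}
L_u(H)&=\la u_T,H_T\ra-\la u_0,H_0\ra-\int_0^T\la u_t,\partial_tH_t\ra\,dt,\\
\bb H_u(G,F)&=\iint_{\Omega_T}\big\{G\cdot\sigma(u)G-G\cdot D(u)\nabla u\big\}
\,dx\,dt+\sum_i\iint r_i(u)\,(e^{F_i}-1)\,d\mu_i\,dt .
\end{align*}

\begin{corollary}\label{cor}
Under {\rm(H1)--(H4)}, $\pi^N$ satisfies a large deviations principle in
$D([0,T],\ms M)$ with speed $N^d$ and a good rate function. This
function equals
\begin{equation}\label{dens}
\mc I(u)=\sup_{H\in C^\infty(\bb B_T)}
\big\{L_u(H)-\bb H_u\big(\nabla H,(k_iH)_i\big)\big\}
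\end{equation}
if $\pi_t=u_t\,dx$ with $u\in\ms U$ and $u_0=\gamma$, and is infinite
otherwise.
\end{corollary}

\begin{remark}
The zeros of $\mc I$ are the weak solutions of
$\partial_tu=\nabla\cdot(D(u)\nabla u)+\sum_ik_ir_i(u)\mu_i$. If each
$\mu_i$ has a density $g_i$ with respect to the surface measure of
$\partial\Omega$, the source term amounts to the Robin condition
$n\cdot D(u)\nabla u=\sum_ik_ig_ir_i(u)$, where $n$ is the outer normal.

The model of \cite{FGLN} has $\Omega=(0,1)$, $c_b=1$ and the two
one-site reactions $0\to1$ and $1\to0$, with measures
$\frac\alpha A\delta_{1/N}+\frac\beta B\delta_{1-1/N}$ and
$\frac{1-\alpha}A\delta_{1/N}+\frac{1-\beta}B\delta_{1-1/N}$. Then (H4)
holds for every $\gamma$, and \eqref{dens} is the functional of
\cite{FGLN}. A spin-flip dynamics on the torus with an arbitrary
cylinder rate $c\ge0$ is obtained by taking one reaction for each local
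pattern $\xi$, with measure $c(\xi)N^{-d}\sum_x\delta_x$.
\end{remark}

\begin{remark}
The upper bound does not use (H4), but the lower bound may fail without
it. On the one-dimensional torus, take the single reaction
$(1,0)\to(1,1)$ at rate $1$ and start from the empty configuration.
Nothing ever happens, yet the path $u_t=t/(2T)$, $J=0$, $q=1/(2T)$ has
finite cost. Likewise, $\kappa=0$ cannot be allowed in \eqref{growth}.
For $d=2$ it would admit point masses, along which functions of finite
energy have no trace.
\end{remark}

Below, $c$ and $C$ are positive constants which may change from line to
line and never depend on $N$.

\section{The rate functional $I(\,\cdot\,)$}

We first give a variational formula for the cost. Let $\ms X_\gamma$ be
the set of $(\pi,J,Q)\in\ms X$ such that $\pi_t=u_t\,dx$ with
$u\in\ms U$, $u_0=\gamma$, and
\begin{equation}\label{cont2}
L_u(H)=J(\nabla H)+\sum_ik_iQ_i(H),\qquad H\in C^\infty(\bb T).
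\end{equation}

\begin{lemma}\label{l-var}
Every path starting from $\gamma$ belongs to $\ms X_\gamma$. For
$X\in\ms X_\gamma$,
\begin{equation}\label{var}
I(X|\gamma)=\sup_{G,F}\Big\{J(G)+\sum_iQ_i(F_i)-\bb H_u(G,F)\Big\},
\end{equation}
where $(G,F)$ runs over $C^\infty(\bb T;\bb R^d)\times C(\bb B_T)^\ell$,
or over a countable dense subset of it.
\end{lemma}

\begin{proof}
If $J\in L^2(\Omega_T)$ and $Q_i\ll dt\,d\mu_i$, then \eqref{cont} and
\eqref{cont2} are equivalent. This is seen by testing with products
$h(t)H(x)$ and using the weak continuity of $u$.

The supremum splits into $\ell+1$ independent ones. By the Riesz
theorem, the supremum over $G$ is finite if and only if
$J+D(u)\nabla u$ is a vector field on $\Omega_T$ for which the first
term of \eqref{cost} is finite, and it then equals that term. In this
case $J\in L^2$, since $\sigma$ is bounded. The supremum over $F_i$ is
the variational formula for the entropy of $Q_i$ relative to the finite
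measure $r_i(u)\,dt\,d\mu_i$. It is infinite unless
$Q_i=q_i\,dt\,d\mu_i$, and then equals
$\iint\Psi(q_i,r_i(u))\,d\mu_i\,dt$. Finally, the expression in braces
is continuous in $(G,F)$.
\end{proof}

\begin{lemma}\label{l-contr}
Let $u\in\ms U$ with $u_0=\gamma$. Then
$\mc I(u)=\inf_{J,Q}I((u\,dx,J,Q)|\gamma)$.
\end{lemma}

\begin{proof}
The choice $G=\nabla H$, $F_i=k_iH$ in \eqref{var} shows that $\mc I(u)$
is at most the infimum. Conversely, suppose that $\mc I(u)<\infty$. The
function $p=\mc I(u)+\bb H_u$ is convex and continuous on
$C(\bb B_T;\bb R^d)\times C(\bb B_T)^\ell$, and
$L_u(H)\le p(\nabla H,(k_iH)_i)$. Replacing $H$ by its multiples, we see
that $L_u(H)=0$ whenever $(\nabla H,(k_iH)_i)=0$. Thus $L_u$ defines a
linear functional, dominated by $p$, on the subspace formed by these
vectors.

By the Hahn--Banach theorem it has a linear extension dominated by $p$.
The extension is bounded above on the unit ball, so it is given by
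signed measures $(J,Q)$. If $F\le0$, then $p(0,tF)\le\mc I(u)$ for all
$t>0$, whence $Q_i\ge0$. Therefore $(u\,dx,J,Q)\in\ms X_\gamma$, and by
\eqref{var} its cost is at most $\mc I(u)$.
\end{proof}

The next bound extends \cite[Proposition 3.5]{FGLN}. For $0<a<1$ and
$\rho\in[0,1]$, let
\begin{equation}\label{Sa}
S_a(\rho)=(\rho+a)\log(\rho+a)+(1-\rho+a)\log(1-\rho+a).
\end{equation}
These functions are convex and uniformly bounded, and
$S_a''\uparrow1/\chi$ as $a\downarrow0$.

\begin{proposition}\label{p-fisher}
Every path satisfies
\[
\iint_{\Omega_T}\frac{|\nabla u|^2+|J|^2}{\chi(u)}\,dx\,dt\le C\,\{1+I(X)\}.
\]
\end{proposition}

\begin{proof}
Let $\widehat J=J+D(u)\nabla u$. By the chain rule, Lemma \ref{l-chain},
\[
\iint S_a''(u)\,\nabla u\cdot D(u)\nabla u\le C
+\iint S_a''(u)\,\nabla u\cdot\widehat J
+\sum_i\iint k_iq_iS_a'(u)\,d\mu_i\,dt .
\]
If $k_i>0$, the pattern $\xi_i$ has an empty site, so
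$r_i(\rho)\le1-\rho$ and $r_ie^{S_a'}\le2$. If $k_i<0$, then
$r_i(\rho)\le\rho$ and $r_ie^{-S_a'}\le2$. Since
$qF\le\Psi(q,r)+r(e^F-1)$, in both cases
\[
k_iq_iS_a'(u)\le|k_i|\,\{\Psi(q_i,r_i(u))+2\}.
\]
Young's inequality and the bound $S_a''\le1/\chi$ now give
$\iint S_a''(u)|\nabla u|^2\le C\{1+I(X)\}$. Let $a\downarrow0$. The
bound for $J$ follows from $|J|^2\le C(|\widehat J|^2+|\nabla u|^2)$.
\end{proof}

\section{$I(\,\cdot\,)$-density}\label{s-dens}

In this section, paths of finite cost are approximated by solutions of
equations with feedback. A function $\Theta(t,x,\rho)$ on
$\bb B_T\times[0,1]$ is called \emph{piecewise continuous} if $[0,T]$
can be split into finitely many intervals over each of which $\Theta$ is
uniformly continuous in $(t,x,\rho)$.

\begin{definition}
A \emph{control} is a pair $(E,\Gamma)$ of piecewise continuous
functions with values in $\bb R^d$ and $[0,\infty)^\ell$. A
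\emph{solution} of the control is a path $(v,J,q)$ such that
$v_0=\gamma$ and
\begin{equation}\label{ctrl}
J=-D(v)\nabla v+2\sigma(v)E(t,x,v),\qquad q_i=r_i(v)\,\Gamma_i(t,x,v).
\end{equation}
\end{definition}

Every control has a solution. This is part of Theorem \ref{t-hydro},
whose proof does not depend on the present section.

\begin{theorem}\label{t-dens}
Let $I(X|\gamma)<\infty$, let $\mc O$ be a neighborhood of $X$, and let
$\zeta>0$. There is a control all of whose solutions belong to $\mc O$
and have cost at most $I(X)+\zeta$.
\end{theorem}

Exchanging particles and holes preserves the class of models. The
associated map $(u,J,q)\mapsto(1-u,-J,q)$ preserves costs and the notion
of solution of a control. We may therefore assume that $\gamma$ is not
a.e.\ equal to $1$. We write $\gamma\equiv0$ if $\gamma=0$ a.e. In that
case we fix a reaction $i_0$ given by (H4), so that $k_{i_0}>0$ and
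$r_{i_0}(\rho)=(1-\rho)^{|A_{i_0}|}$.

\subsection*{A reference path}

Let $0<\lambda<1/2$. If $\gamma\not\equiv0$, put $\Gamma^\lambda=0$. If
$\gamma\equiv0$, put $\Gamma^\lambda_{i_0}(\rho)=(\lambda/2-\rho)^+$ and
$\Gamma_i^\lambda=0$ for $i\ne i_0$. Let $Z^\lambda=(z,J^z,q^z)$ be a
solution of $(0,\Gamma^\lambda)$. The functions
$k_ir_i\Gamma^\lambda_i$ are nonincreasing. Hence Lemma \ref{l-stab},
with $g=e=e_i=0$, gives the following uniqueness property.

\begin{itemize}
\item[\bf(U)] If a control agrees with $(0,\Gamma^\lambda)$ on
$[0,\delta)$, all its solutions coincide with $Z^\lambda$ on
$[0,\delta]$.
\end{itemize}

If $\gamma\not\equiv0$, let $W^\lambda=Z^\lambda$, which does not depend
on $\lambda$. If $\gamma\equiv0$, let
$W^\lambda=\lambda^{-1}Z^\lambda$. Write $W^\lambda=(w,J^w,q^w)$.

\begin{lemma}\label{l-ref}
$W^\lambda$ is a path starting from $\gamma$, with the following
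properties.
\begin{itemize}
\item[(a)] $q_i^w=0$, unless $\gamma\equiv0$ and $i=i_0$. If
$\gamma\equiv0$, then $w\le1/2$ and $q^w_{i_0}\le1/2$.
\item[(b)] For each $\delta>0$ there is
$\epsilon=\epsilon(\delta,\lambda)>0$ such that
$\epsilon\le w_t\le1-\epsilon$ for $t\in[\delta,T]$.
\item[(c)] $\iint(|\nabla w|^2+|J^w|^2)/\chi(w)\le C$, uniformly in
$\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\gamma\equiv0$, Lemma \ref{l-chain} with
$S(\rho)=[(\rho-\lambda/2)^+]^2$ gives $z\le\lambda/2$, because
$S'\Gamma^\lambda_{i_0}=0$. This proves (a). As \eqref{cont} is linear,
it also shows that $W^\lambda$ is a path. In both cases
$J^w=-D(z)\nabla w$.

If $\gamma\not\equiv0$, the masses of $w$ and $1-w$ are constant and
positive, and Lemma \ref{l-pos} applies to both functions. If
$\gamma\equiv0$, the mass of $w$ is nondecreasing. Were it zero at a
time $t>0$, we would have $w=0$ and $q^w_{i_0}=1/2$ on $[0,t]$, which
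contradicts \eqref{cont} with $H=1$. So Lemma \ref{l-pos} applies to
$w$, and (b) follows from it and from (a).

For (c), apply Lemma \ref{l-chain} to $w$ and the function \eqref{Sa}.
The reaction term is nonpositive by (a), since $S_a'\le0$ on $[0,1/2]$.
Thus $\iint S_a''(w)|\nabla w|^2\le C$, and we let $a\downarrow0$.
\end{proof}

\subsection*{Paths bounded away from $0$ and $1$}

Let $\Pi_\gamma$ be the set of paths $X=(u,J,q)$ with
$I(X|\gamma)<\infty$ for which there are $\lambda\in(0,1/2)$,
$\delta\in(0,T)$ and $\epsilon>0$ such that
\begin{equation}\label{Pi}
X=Z^\lambda\ \text{ on }[0,\delta],\qquad
3\epsilon\le u_t\le1-3\epsilon\ \text{ for }t\in[\delta,T].
\end{equation}

\begin{lemma}\label{l-dense}
If $I(X|\gamma)<\infty$, there are paths $X_n\in\Pi_\gamma$ such that
$X_n\to X$ and $\limsup_nI(X_n)\le I(X)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an initial layer.} For $\delta<T/2$, define $X^\delta$ on
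$[2\delta,T]$ by $X^\delta_t=X_{t-2\delta}$. If $\gamma\equiv0$, let
$X^\delta=(0,0,0)$ on $[0,2\delta]$. Otherwise, let
$X^\delta_t=(z_t,J^z_t,0)$ on $[0,\delta]$ and
$X^\delta_t=(z_{2\delta-t},-J^z_{2\delta-t},0)$ on $[\delta,2\delta]$.
Then $X^\delta$ is a path starting from $\gamma$.

The cost of the interval $[0,2\delta]$ is at most $C\delta$ in the first
case, and at most
$C\delta+C\int_0^\delta\int_\Omega|\nabla z|^2/\chi(z)$ in the second.
By Lemma \ref{l-ref}(c), $\limsup_{\delta\to0}I(X^\delta)\le I(X)$.
Moreover $X^\delta\to X$, because the densities are uniformly continuous
with values in $\ms M$ and time translations are continuous in $L^2$ and
in $L^1$.

\smallskip\emph{Step 2: a convex combination.} Fix $\delta$, write from
now on $X^\delta=(u,J,q)$, and let
\[
Y^\lambda=(u^\lambda,J^\lambda,q^\lambda)=(1-\lambda)X^\delta+\lambda W^\lambda .
\]
This path equals $Z^\lambda$ on $[0,\delta]$ in both cases, and it
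satisfies \eqref{Pi} by Lemma \ref{l-ref}(b). By (a) and (c), as
$\lambda\to0$ we have $u^\lambda\to u$ uniformly,
$(\nabla u^\lambda,J^\lambda)\to(\nabla u,J)$ in $L^2$, and
$q^\lambda\to q$ in $L^1$. It remains to prove that
$\limsup_{\lambda\to0}I(Y^\lambda)\le I(X^\delta)$.

Let $\mf e$ and $\mf e^\lambda$ be the integrands of the first term of
\eqref{cost} for $X^\delta$ and $Y^\lambda$. Put
$g=(|\nabla u|^2+|J|^2)/\chi(u)$, which is integrable by Proposition
\ref{p-fisher}, and let $g^\lambda$ be the same expression for
$W^\lambda$. The map $(p,\rho)\mapsto|p|^2/\chi(\rho)$ is convex, so for
some constant $C_1$,
\[
\mf e\le C_1g,\qquad \mf e^\lambda\le C_1g+C_1\lambda g^\lambda .
\]
On $\{0<u<1\}$, $\mf e^\lambda\to\mf e$ in measure. On the complement,
$g=\mf e=0$ a.e. By dominated convergence,
$\min\{\mf e^\lambda,C_1g\}\to\mf e$ in $L^1$. Since
$\lambda\iint g^\lambda\to0$, we obtain
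$\iint\mf e^\lambda\to\iint\mf e$.

Now fix a reaction $i$, and write $r=r_i(u)$ and
$r^\lambda=r_i(u^\lambda)$. We have $|r^\lambda-r|\le C\lambda$. From
$u^\lambda\ge(1-\lambda)u$ and $1-u^\lambda\ge(1-\lambda)(1-u)$ we also
get $r^\lambda\ge(1-\lambda)^{|A_i|}r$. Hence
$\Psi(q_i,r^\lambda)\le\Psi(q_i,r)+C\lambda(1+q_i)$. As $\Psi$ is
nonnegative and convex in its first variable,
\[
\Psi(q_i^\lambda,r^\lambda)\le\Psi(q_i,r)+C\lambda(1+q_i)
+\lambda\,\Psi(q_i^w,r^\lambda).
\]
If $q_i^w=0$, the last term is at most $\lambda$. Otherwise
$\gamma\equiv0$ and $i=i_0$, so that $r^\lambda\ge(\lambda/2)^{|A_i|}$
and the last term is at most $\lambda\{1+|A_i|\log(2/\lambda)\}$.
Integrating and letting $\lambda\to0$ completes the proof.
\end{proof}

\subsection*{The feedback}

\begin{lemma}\label{l-feed}
Let $X\in\Pi_\gamma$. There are controls $(E^n,\Gamma^n)$ such that
$Y^n\to X$ and $I(Y^n)\to I(X)$ for every choice of solutions $Y^n$ of
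$(E^n,\Gamma^n)$.
\end{lemma}

\begin{proof}
Let $X=(u,J,q)$, take $\lambda,\delta,\epsilon$ as in \eqref{Pi}, and
put $\widehat J=J+D(u)\nabla u\in L^2$. In this proof constants may
depend on $\epsilon$, but not on $n$. Since $r_i\le1$ and $I(X)<\infty$,
the function $q_i\log q_i$ is integrable. By truncating and then
approximating, we find continuous $\widehat J^n$ and $q_i^n\ge0$ on
$\bb B_T$ such that
\[
\widehat J^n\to\widehat J\ \text{ in }L^2(\Omega_T),\qquad
q_i^n\to q_i\ \text{ and }\ q_i^n\log q_i^n\to q_i\log q_i
\ \text{ in }L^1(dt\,d\mu_i).
\]

Let $\theta$ be equal to $1$ on $[3\epsilon,1-3\epsilon]$ and to $0$
outside $(2\epsilon,1-2\epsilon)$. Let $\theta_+$ be equal to $1$ on
$[2\epsilon,1-3\epsilon]$ and to $0$ outside $(\epsilon,1-2\epsilon)$.
Both are interpolated linearly on the remaining intervals. Put
$\theta_i(\rho)=\theta_+(\rho)$ if $k_i\ge0$, and
$\theta_i(\rho)=\theta_+(1-\rho)$ if $k_i<0$. Then
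\begin{equation}\label{mono}
\begin{gathered}
k_i\theta_i\ge0\ \text{ on }[0,2\epsilon],\qquad
k_i\theta_i\le0\ \text{ on }[1-2\epsilon,1],\\
k_i\theta_i\ \text{ is nonincreasing on }[2\epsilon,1-2\epsilon].
\end{gathered}
\end{equation}
Define the control to be $(0,\Gamma^\lambda)$ on $[0,\delta)$ and, on
$[\delta,T]$,
\[
E^n(t,x,\rho)=\tfrac12\,\theta(\rho)\,\sigma(\rho)^{-1}\widehat J^n(t,x),
\qquad
\Gamma^n_i(t,x,\rho)=\frac{\theta_i(\rho)}{r_i(\rho)}\,q_i^n(t,x).
\]
These functions are continuous, because the cut-offs vanish near $0$ and
$1$. Let $Y^n=(v^n,J^n,p^n)$ be a solution. By (U), $Y^n=X$ on
$[0,\delta]$. The rest of the proof takes place on $[\delta,T]$, where
\begin{equation}\label{feed}
J^n=-D(v^n)\nabla v^n+\theta(v^n)\widehat J^n,\qquad
p_i^n=\theta_i(v^n)\,q_i^n .
\end{equation}

\smallskip\emph{Claim A: $2\epsilon\le v^n\le1-2\epsilon$.} Apply Lemma
\ref{l-chain} with $S(\rho)=\dist(\rho,[2\epsilon,1-2\epsilon])^2$. We
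have $S(v^n_\delta)=0$ and $\theta(v^n)\nabla S'(v^n)=0$, while
$k_i\theta_iS'\le0$ by \eqref{mono}. Hence $\int S(v_t^n)\,dx\le0$. The
bounds pass to the traces by Lemma \ref{l-trace}.

\smallskip\emph{Claim B: $v^n\to u$ in $L^2(\delta,T;\mc H^1)$, and in
$L^1(\Omega)$ uniformly in time.} Note that $\theta(u)=\theta_i(u)=1$.
Therefore
\[
|\theta(v^n)\widehat J^n-\widehat J|\le
C|\widehat J|\,|v^n-u|+|\widehat J^n-\widehat J| .
\]
Moreover
$p_i^n-q_i=[\theta_i(v^n)-\theta_i(u)]\,q_i+\theta_i(v^n)\,[q_i^n-q_i]$.
By Claim A and \eqref{mono},
\[
k_i\sgn(v^n-u)\,(p_i^n-q_i)\le|k_i|\,|q_i^n-q_i| .
\]
The first estimate of Lemma \ref{l-stab} gives
$\sup_t\|v^n_t-u_t\|_1\to0$. By dominated convergence,
$(|\widehat J|+|\nabla u|)(v^n-u)\to0$ in $L^2$. The second estimate of
Lemma \ref{l-stab} then gives $\nabla v^n\to\nabla u$ in $L^2$.

\smallskip
By Claim B and Lemma \ref{l-trace}, $v^n\to u$ in $L^2(dt\,d\mu_i)$. It
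follows from \eqref{feed} that $J^n\to J$ in $L^2$ and $p_i^n\to q_i$ in
$L^1$. Thus $Y^n\to X$. The first term of the cost converges, because
$\theta(v^n)\widehat J^n\to\widehat J$ in $L^2$, while
$\sigma(v^n)^{-1}$ is bounded and converges in measure. Finally,
$\Psi(p_i^n,r_i(v^n))\to\Psi(q_i,r_i(u))$ in measure. By Claim A this
sequence is dominated by $C(1+|q_i^n\log q_i^n|)$, which is uniformly
integrable. Hence $I(Y^n)\to I(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dens}]
By Lemma \ref{l-dense} we may assume that $X\in\Pi_\gamma$. The
solutions in Lemma \ref{l-feed} are arbitrary, so $(E^n,\Gamma^n)$ has
the required property for large $n$.
\end{proof}

\section{Proof of Theorem \ref{LDP}}\label{s-proof}

We study probability measures $\bb Q_N$ on the space of labelled
trajectories, defined for infinitely many $N$, whose relative entropy
satisfies
\begin{equation}\label{ent}
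\Ent(\bb Q_N|\bb P_N)\le KN^d
\end{equation}
for some $K<\infty$. Recall from \cite[Appendix 1.8]{KL} that
\begin{equation}\label{ent-ineq}
\bb E_{\bb Q}[Z]\le\Ent(\bb Q|\bb P)+\log\bb E_{\bb P}[e^Z],\qquad
\bb Q[A]\le\frac{\log2+\Ent(\bb Q|\bb P)}{\log(1+1/\bb P[A])} .
\end{equation}

\subsection*{A replacement estimate}

Let $\nu$ be the uniform probability measure on $\{0,1\}^{\Lambda_N}$,
and let $T^{x,y}$ be the isometry of $L^2(\nu)$ induced by the exchange
of $\eta_x$ and $\eta_y$. The letter $\varphi$ stands for a nonnegative
function of norm one in $L^2(\nu)$. Put
\[
\omega_b=\|T^b\varphi-\varphi\|_{L^2(\nu)},\qquad
\mf D(\varphi)=N^{2-d}\sum_b\omega_b^2 .
\]

\begin{lemma}\label{l-FK}
Let $V(t,\eta)$ be bounded and measurable. Suppose that, for all $t$ and
$\varphi$,
$|\int V(t,\cdot)\varphi^2d\nu|\le\alpha(t)\,\mf D(\varphi)^{1/2}+\beta$.
Put $Z=\int_0^TV(t,\eta(t))\,dt$. Then, for all $a\in\bb R$,
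\begin{equation}\label{FK}
N^{-d}\log\bb E_N\big[e^{aN^dZ}\big]\le C+Ca^2\|\alpha\|_2^2+|a|\beta T .
\end{equation}
Under \eqref{ent}, $\bb E_{\bb Q_N}|Z|\le C_K\|\alpha\|_2+\beta T$.
\end{lemma}

\begin{proof}
By (H2), the exchange part of $\ms L_N$ is symmetric in $L^2(\nu)$. The
map $\eta\mapsto\eta^{i,x}$ is injective on $\{\tau_xf_i=1\}$, so
$\int\tau_xf_i(\eta)\varphi(\eta^{i,x})\varphi(\eta)\,d\nu\le1$. As the
masses of the measures $\mu_i^N$ are bounded,
\[
\int\varphi\,\ms L_N\varphi\,d\nu\le N^d\{C-c\,\mf D(\varphi)\}.
\]
Hence $\int\varphi\,(\ms L_N+aN^dV(t,\cdot))\varphi\,d\nu\le
N^d\{C+Ca^2\alpha(t)^2+|a|\beta\}$.

By the Feynman--Kac formula, the expectation in \eqref{FK} is
$\phi_T(\eta^N)$, where $\phi_0=1$ and
$\partial_t\phi_t=(\ms L_N+aN^dV(T-t,\cdot))\phi_t$. The preceding bound
controls the derivative of $\log\|\phi_t\|_{L^2(\nu)}$, and
$\phi_T(\eta^N)\le2^{|\Lambda_N|/2}\|\phi_T\|_{L^2(\nu)}$. This proves
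\eqref{FK}. By \eqref{ent-ineq}, for every $a>0$,
$\bb E_{\bb Q_N}|Z|\le(K+C)/a+Ca\|\alpha\|_2^2+\beta T$. It remains to
optimize in $a$.
\end{proof}

Let $d_\omega(x,y)$ be the minimum of $\sum\omega_b$ over the chains of
bonds from $x$ to $y$. The transposition of $x$ and $y$ is a product of
transpositions along such a chain, each used at most twice. Hence
$\|T^{x,y}\varphi-\varphi\|_{L^2(\nu)}\le2d_\omega(x,y)$. For any
function $F$, the integral $\int(\eta_x-\eta_y)F\varphi^2d\nu$ equals
$\frac12\int(\eta_x-\eta_y)[F\varphi^2-T^{x,y}(F\varphi^2)]\,d\nu$. By
the Schwarz inequality,
\begin{equation}\label{move}
\Big|\int(\eta_x-\eta_y)F\varphi^2\,d\nu\Big|\le
2\|F\|_\infty\,d_\omega(x,y)+\|T^{x,y}F-F\|_\infty .
\end{equation}

For $x\in\Lambda_N$, let $\Lambda(x,r)=\Lambda_N\cap B(x,r)$. Writing
$\av$ for an arithmetic mean, set
\[
\eta^r(x)=\av_{y\in\Lambda(x,r)}\eta_y,\qquad
\widehat\eta(x)=\eta^{1/\sqrt N}(x).
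\]
Let $m^N\to m$ be admissible and let $\Theta$ be piecewise continuous.
Let $f$ be a cylinder function such that $\tau_xf$ involves only sites
of $\Lambda_N$ when $m^N(x)>0$. Define
\begin{align*}
\mc A^N&=\int_0^T\sum_xm^N(x)\,\tau_xf(\eta)\,
\Theta(t,x,\widehat\eta(x))\,dt,\\
\mc A^{N,\epsilon}&=\int_0^T\sum_xm^N(x)\,\widetilde f(\eta^\epsilon(x))\,
\Theta(t,x,\eta^\epsilon(x))\,dt .
\end{align*}
Here and below, $\eta=\eta(t)$ inside time integrals.

\begin{theorem}\label{t-repl}
Under \eqref{ent},
$\lim_{\epsilon\to0}\limsup_{N\to\infty}
\bb E_{\bb Q_N}|\mc A^N-\mc A^{N,\epsilon}|=0$.
\end{theorem}

\begin{proof}
By linearity, assume that $\tau_xf=\eta_{x_1}\cdots\eta_{x_n}$, where
the $x_l$ are distinct sites of $\Lambda(x,R/N)$ and $R\ge1$ is fixed.
Then $\widetilde f(\rho)=\rho^n$, and
\begin{equation}\label{tele}
\{\tau_xf-\eta^\epsilon(x)^n\}\,\Theta(t,x,\widehat\eta(x))
=\sum_{l=1}^n\av_{y\in\Lambda(x,\epsilon)}(\eta_{x_l}-\eta_y)\,F_l,
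\end{equation}
where $F_l=\eta^\epsilon(x)^{l-1}\eta_{x_{l+1}}\cdots\eta_{x_n}
\Theta(t,x,\widehat\eta(x))$. For fixed $\epsilon$, an exchange modifies
$\eta^\epsilon(x)$ and $\widehat\eta(x)$ by $O(N^{-d/2})$. Thus
$\|T^{x_l,y}F_l-F_l\|_\infty=o(1)$, uniformly in $t$, $x$ and
$y\notin\{x_1,\dots,x_n\}$. The excluded sites form a vanishing fraction
of $\Lambda(x,\epsilon)$. Moreover,
\[
d_\omega(x_l,y)\le d_\omega(x,y)+C\av_{y'\in\Lambda(x,R/N)}d_\omega(x,y').
\]
Sum \eqref{tele} against $m^N$. By \eqref{move} and the discrete trace
inequality, Lemma \ref{l-dtrace}, the sum satisfies the hypothesis of
Lemma \ref{l-FK} with $\alpha=C\epsilon^{\kappa/2}$ and $\beta=o(1)$. We
may therefore replace $\tau_xf$ by $\widetilde f(\eta^\epsilon(x))$ in
$\mc A^N$.

Next let $F=\widehat\eta(x)-\eta^\epsilon(x)$. Then $F^2$ is the mean of
$(\eta_y-\eta_{y'})F$ over $y\in\Lambda(x,N^{-1/2})$ and
$y'\in\Lambda(x,\epsilon)$. Since
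$d_\omega(y,y')\le d_\omega(x,y)+d_\omega(x,y')$, the same argument
gives
\[
\bb E_{\bb Q_N}\int_0^T\sum_xm^N(x)\,[\widehat\eta(x)-\eta^\epsilon(x)]^2\,dt
\le C_K\,\epsilon^{\kappa/2}+o(1).
\]
For every $a>0$ there is $C_a$ such that
$|\Theta(t,x,\rho)-\Theta(t,x,\rho')|\le a+C_a(\rho-\rho')^2$. So
$\widehat\eta(x)$ may be replaced by $\eta^\epsilon(x)$.
\end{proof}

\subsection*{The current and tightness}

For a bounded vector field $G$, let
\[
\mc W^G_t(\eta)=N^{1-d}\sum_bG_b(t)\,c_b(\eta)\,s_b(\eta),\qquad
\|G\|_N^2=\int_0^TN^{-d}\sum_bG_b(t)^2\,dt .
\]
By \eqref{move} with $F=c_b$ and the Schwarz inequality, Lemma
\ref{l-FK} applies to $\mc W^G$ with $\|\alpha\|_2\le C\|G\|_N$ and
$\beta=0$. Thus
\begin{equation}\label{W1}
\bb E_N\big[e^{N^d\int_0^T\mc W_t^Gdt}\big]\le e^{CN^d(1+\|G\|_N^2)},\qquad
\bb E_{\bb Q_N}\Big|\int_0^T\mc W_t^G\,dt\Big|\le C_K\|G\|_N .
\end{equation}
Use \eqref{grad} on $\Lambda_N^o$ and sum by parts. There are
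$O(N^{d-1})$ boundary terms, so
\begin{equation}\label{W2}
|\mc W^G_t|\le C\,\|G(t,\cdot)\|_{C^1}.
\end{equation}
If $G$ is smooth with compact support in $(0,T)\times\Omega$, there are
no boundary terms for large $N$, and
\begin{equation}\label{W3}
\mc W_t^G=N^{-d}\sum_{x\in\Lambda_N^o}\sum_{j,k}
\partial_kG_j(t,x)\,\tau_xh_{jk}+O(1/N).
\end{equation}

We shall need the Einstein relation
\begin{equation}\label{einstein}
\widetilde h_{jk}'=\delta_{jk}\,\widetilde c_j .
\end{equation}
To check it, multiply \eqref{grad} by $\sum_{|z|\le n}z_k(\eta_z-\rho)$,
with $n$ large, and integrate against the Bernoulli measure of density
$\rho$. Exchanging $\eta_0$ and $\eta_{e_j}$ shows that the left side
gives $-\delta_{jk}\chi\widetilde c_j$. By translation invariance, the
right side gives $-\sum_z{\rm Cov}(h_{jk},\eta_z)=-\chi\widetilde h_{jk}'$.

For bounded $G$ and $F$, let
\[
\bb H^N(G,F)=\int_0^T\Big\{N^{2-d}\sum_bc_b\,(e^{s_bG_b/N}-1)
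+\sum_{i,x}\mu_i^N(x)\,\tau_xf_i\,(e^{F_i(t,x)}-1)\Big\}\,dt .
\]
The exponential martingale of the labelled jumps gives
\begin{equation}\label{mart}
\bb E_N\exp\Big(N^d\Big\{J^N(G)+\sum_iQ_i^N(F_i)-\bb H^N(G,F)\Big\}\Big)=1 .
\end{equation}
By Taylor's formula, with an error depending only on $\|G\|_\infty$,
\begin{equation}\label{taylor}
N^{2-d}\sum_bc_b\,(e^{s_bG_b/N}-1)=\mc W_t^G
+\frac1{2N^d}\sum_bc_bs_b^2G_b^2+O(1/N).
\end{equation}

\begin{lemma}\label{l-tight}
Under \eqref{ent}, the laws of $X^N$ under $\bb Q_N$ are tight. Under
any limit point, $\pi_t=u_t\,dx$, where $u:\Omega_T\to[0,1]$ is weakly
continuous and $u_0=\gamma$, and \eqref{cont2} holds.
\end{lemma}

\begin{proof}
If $\|G\|_\infty\le1$, then \eqref{mart}, \eqref{taylor}, \eqref{W1} and
the Schwarz inequality give $\bb E_N[e^{N^dJ^N(G)/2}]\le e^{CN^d}$. By
\eqref{mart}, also $\bb E_N[e^{N^dQ_i^N(1)}]\le e^{CN^d}$. Hence, by
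\eqref{ent-ineq},
\begin{equation}\label{moments}
\bb E_{\bb Q_N}|J^N(G)|\le C_K\|G\|_\infty,\qquad
\bb E_{\bb Q_N}[Q_i^N(1)]\le C_K .
\end{equation}
So $Q^N$ is tight. Apply the first bound to the Fourier basis of
$\bb T$. Since $\sum_{n\in\bb Z^{d+1}}(1+|n|)^{-d-3/2}$ is finite, the
norm of $J^N$ in $\mc H^{-d-3/2}$ has bounded expectation. This space
embeds compactly in $\mc H^{-d-2}$, so $J^N$ is tight.

Let $H$ be smooth, and let $\nabla_j^NH(x)=N[H(x+e_j/N)-H(x)]$. An
exchange changes $\la\pi^N,H\ra$ by $N^{-d-1}s_b(\nabla^NH)_b$, and a
reaction changes it by $N^{-d}\{k_iH(x)+O(1/N)\}$. By \eqref{taylor} and
\eqref{W2}, the function $\phi=e^{aN^d\la\pi^N,H\ra}$ satisfies
$|\phi^{-1}\ms L_N\phi|\le C(a,H)N^d$. Doob's inequality for the
associated exponential martingale gives, for $a,\zeta>0$,
\[
\bb P_N\Big[\sup_{s\le t\le s+\delta}|\la\pi_t^N-\pi^N_s,H\ra|>\zeta\Big]
\le2\,e^{-N^d\{a\zeta-C(a,H)\delta\}} .
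\]
Sum over $s\in\delta\bb Z\cap[0,T]$ and apply the second inequality in
\eqref{ent-ineq}. Letting $N\to\infty$, $\delta\to0$ and $a\to\infty$,
in this order, shows that the modulus of continuity of $\la\pi^N,H\ra$
vanishes in $\bb Q_N$-probability. As $\ms M$ is compact, $\pi^N$ is
tight and its limits are continuous. They have a density bounded by one,
since $N^{-d}\sum_{x\in\Lambda_N}\delta_x$ converges to the Lebesgue
measure on $\Omega$.

Finally, let $H\in C^\infty(\bb T)$. Summing the jumps, we find
\begin{multline*}
\la\pi_T^N,H_T\ra-\la\pi_0^N,H_0\ra-\int_0^T\la\pi^N_t,\partial_tH_t\ra\,dt\\
=J^N(\nabla^NH)+\sum_iQ_i^N\big(k_iH+O(1/N)\big).
\end{multline*}
By \eqref{moments}, we may replace $\nabla^N$ by $\nabla$ and drop the
error term. In the limit, \eqref{cont2} holds almost surely for a
countable dense set of functions $H$, hence for all of them.
\end{proof}

\subsection*{An energy estimate}

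By Lemma \ref{l-tight} and Skorohod's theorem, every sequence satisfying
\eqref{ent} has a subsequence along which the variables $X^N$, with
their laws under $\bb Q_N$, can be realized on one probability space so
that $X^N\to X$ almost surely. The expectation on this space is denoted
by $\bb E$. Note that $\pi^N$ determines $\eta(\cdot)$. The next two
propositions concern such a subsequence.

\begin{proposition}\label{p-lim}
Almost surely $X\in\ms X_\gamma$. For all $m^N$, $f$, $\Theta$ as above
and all continuous $G$, the following limits hold in $L^1$:
\begin{align}
\mc A^N&\longrightarrow\iint\widetilde f(u)\,\Theta(t,x,u)\,dm\,dt,\label{limA}\\
\int_0^T\mc W_t^G\,dt&\longrightarrow-\iint_{\Omega_T}G\cdot D(u)\nabla u\,dx\,dt .
\label{limW}
\end{align}
\end{proposition}

\begin{proof}
Let $M_\epsilon u_t(x)$ be the mean of $u_t$ over
$\Omega\cap B(x,\epsilon)$. The limit $\pi$ is continuous, so
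$\pi_t^N\to u_t\,dx$ for every $t$. Consequently, at each time,
$\eta^\epsilon(x_N)\to M_\epsilon u_t(x)$ whenever
$\Lambda_N\ni x_N\to x$. By bounded convergence,
\[
\mc A^{N,\epsilon}\longrightarrow
\iint\widetilde f(M_\epsilon u)\,\Theta(t,x,M_\epsilon u)\,dm\,dt .
\]
In view of Theorem \ref{t-repl}, \eqref{limA} holds provided that,
almost surely, $M_\epsilon u\to u$ in $L^2(dt\,dm)$. This is the case
when $m$ is the Lebesgue measure.

By this case, \eqref{W3} and \eqref{einstein}, for
$G\in C_c^\infty((0,T)\times\Omega;\bb R^d)$,
\[
\int_0^T\mc W_t^G\,dt\longrightarrow\mc V(G):=
\sum_j\iint_{\Omega_T}\partial_jG_j\;\widetilde h_{jj}(u)\,dx\,dt
\quad\text{in }L^1 .
\]
Let $G^1=0,G^2,\dots$ be a sequence of such fields which is dense for
the $C^1$ norm. The exponential of a maximum is at most the sum of the
exponentials, so \eqref{W1} and \eqref{ent-ineq} give
\[
\bb E\max_{l\le n}\Big\{\int_0^T\mc W_t^{G^l}dt-C\|G^l\|_N^2\Big\}
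\le K+C+N^{-d}\log n .
\]
Letting $N\to\infty$ and then $n\to\infty$, we get
$\bb E\sup_G\{\mc V(G)-C\|G\|^2_{L^2(\Omega_T)}\}<\infty$. Thus each
derivative $\partial_j[\widetilde h_{jj}(u)]$ belongs to
$L^2(\Omega_T)$, with square integrable norm. By \eqref{einstein},
$\widetilde h_{jj}$ has a smooth inverse. Hence $u\in\ms U$ and
$\bb E\|\nabla u\|_2^2<\infty$. In particular, $X\in\ms X_\gamma$.

Lemma \ref{l-trace} now shows that $M_\epsilon u\to u$ in $L^2(dt\,dm)$
for every admissible limit $m$, which proves \eqref{limA}. An
integration by parts gives \eqref{limW} for smooth $G$ with compact
support. Such fields are dense in $L^2(\Omega_T)$, and
$\|G\|_N\to\|G\|_{L^2(\Omega_T)}$ for continuous $G$. The second bound
in \eqref{W1} therefore extends \eqref{limW} to all continuous $G$.
\end{proof}

The Bernoulli mean of $c_j(\eta)(\eta_0-\eta_{e_j})^2$ is
$2\sigma_{jj}(\rho)$, and only $O(N^{d-1})$ bonds start outside
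$\Lambda_N^o$. Hence \eqref{limA} yields, in $L^1$ and for each $j$,
\begin{equation}\label{limS}
\int_0^T\frac1{2N^d}\sum_{b=(x,x+e_j/N)}c_bs_b^2\,
\Theta(t,x,\widehat\eta(x))\,dt\longrightarrow
\iint_{\Omega_T}\sigma_{jj}(u)\,\Theta(t,x,u)\,dx\,dt .
\end{equation}

\subsection*{Upper bound}

\begin{proposition}\label{p-liminf}
$\bb E[I(X|\gamma)]\le\liminf_NN^{-d}\Ent(\bb Q_N|\bb P_N)$.
\end{proposition}

\begin{proof}
Let $(G^l,F^l)_{l\ge1}$ be a dense sequence as in Lemma \ref{l-var},
beginning with $(0,0)$. By \eqref{mart} and \eqref{ent-ineq},
\[
\bb E\max_{l\le n}\Big\{J^N(G^l)+\sum_iQ_i^N(F_i^l)-\bb H^N(G^l,F^l)\Big\}
\le\frac{\Ent(\bb Q_N|\bb P_N)+\log n}{N^d} .
\]
By \eqref{taylor} and \eqref{limA}--\eqref{limS},
$\bb H^N(G^l,F^l)\to\bb H_u(G^l,F^l)$ in probability. The maximum is
nonnegative, so Fatou's lemma applies as $N\to\infty$. Then let
$n\to\infty$, and use monotone convergence and \eqref{var}.
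\end{proof}

Let $\mc C$ be closed. We may assume that
$K_0=-\limsup_NN^{-d}\log\bb P_N[X^N\in\mc C]$ is finite. Along a
subsequence which realizes the upper limit, let $\bb Q_N$ be $\bb P_N$
conditioned on $\{X^N\in\mc C\}$. Then
$N^{-d}\Ent(\bb Q_N|\bb P_N)\to K_0$, and any limit $X$ lies in $\mc C$
almost surely. By Proposition \ref{p-liminf},
$\inf_{\mc C}I(\cdot|\gamma)\le K_0$, which is the upper bound.

\subsection*{Lower bound}

Let $\mc O$ be open, let $X\in\mc O$ satisfy $I(X|\gamma)<\infty$, and
let $\zeta>0$. Take the control given by Theorem \ref{t-dens}, and let
$\bb Q_N=\bb P_N^{E,\Gamma}$ be the law of the process defined in
Section \ref{s-wasep}. By Theorem \ref{t-hydro},
$\bb Q_N[X^N\in\mc O]\to1$ and
$\limsup_NN^{-d}\Ent(\bb Q_N|\bb P_N)\le I(X)+\zeta$. By
\eqref{ent-ineq},
\[
\log\bb P_N[X^N\in\mc O]\ge
-\frac{\log2+\Ent(\bb Q_N|\bb P_N)}{\bb Q_N[X^N\in\mc O]} .
\]
Divide by $N^d$, let $N\to\infty$ and $\zeta\to0$, and optimize in $X$.

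\subsection*{Level sets}

Let $I(X_n|\gamma)\le K_0$ for all $n$, and let $\mc O_n$ be the open
ball of radius $1/n$ around $X_n$. By the lower bound, there are
$N_1<N_2<\cdots$ such that
$\bb P_{N_n}[X^{N_n}\in\mc O_n]\ge\exp\{-N_n^d(K_0+1/n)\}$. The measures
conditioned on these events satisfy \eqref{ent}. Along a subsequence,
$X^{N_n}\to X$ almost surely in the representation above. Then
$X_n\to X$, so $X$ is deterministic, and $I(X|\gamma)\le K_0$ by
Proposition \ref{p-liminf}. The level sets are therefore compact.

This completes the proof of Theorem \ref{LDP}. Corollary \ref{cor}
follows from the contraction principle and Lemma \ref{l-contr}.

\section{Weakly asymmetric exclusion with feedback}\label{s-wasep}

Fix a control $(E,\Gamma)$. For $b=(x,x+e_j/N)$, write
$E_b=E_j(t,x,\widehat\eta(x))$, and write
$\Gamma_{i,x}=\Gamma_i(t,x,\widehat\eta(x))$. Let $\bb P_N^{E,\Gamma}$
be the law of the process started from $\eta^N$ in which the transitions
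$b$ and $(i,x)$ have the rates
\[
N^2c_b\,e^{s_bE_b/N}\qquad\text{and}\qquad
N^d\mu_i^N(x)\,\tau_xf_i\;\Gamma_{i,x}.
\]

\begin{theorem}\label{t-hydro}
The set $\mc S$ of solutions of $(E,\Gamma)$ is not empty. If $\mc O$ is
an open set containing $\mc S$, then
$\bb P_N^{E,\Gamma}[X^N\in\mc O]\to1$. Moreover,
\[
\limsup_{N\to\infty}N^{-d}\Ent(\bb P_N^{E,\Gamma}|\bb P_N)\le\sup_{Y\in\mc S}I(Y).
\]
\end{theorem}

\begin{proof}
A transition whose rate is multiplied by $a\ge0$ produces relative
entropy at $\Psi(a,1)$ times its original rate. Since
$\Psi(e^s,1)=s^2/2+O(|s|^3)$, the quantity
$N^{-d}\Ent(\bb P_N^{E,\Gamma}|\bb P_N)$ equals, up to $O(1/N)$, the
expectation under $\bb P_N^{E,\Gamma}$ of
\begin{equation}\label{entform}
\int_0^T\Big\{\frac1{2N^d}\sum_bc_bs_b^2E_b^2
+\sum_{i,x}\mu_i^N(x)\,\tau_xf_i\,\Psi(\Gamma_{i,x},1)\Big\}\,dt .
\end{equation}
This is bounded, so \eqref{ent} holds. Every subsequence thus has a
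further subsequence along which $X^N\to X$ as in Proposition
\ref{p-lim}. It suffices to show that $X\in\mc S$ almost surely and that
the expectation of \eqref{entform} converges to $\bb E[I(X)]$.

For smooth $G$ and continuous $F_i$, the variables
\begin{gather*}
J^N(G)-\int_0^TN^{1-d}\sum_bG_bc_bs_b\,e^{s_bE_b/N}\,dt,\\
Q_i^N(F_i)-\int_0^T\sum_x\mu_i^N(x)\,\tau_xf_i\,\Gamma_{i,x}\,F_i(t,x)\,dt
\end{gather*}
are terminal values of mean-zero martingales with variance $O(N^{-d})$.
The first integrand equals
$\mc W^G_t+N^{-d}\sum_bc_bs_b^2G_bE_b+O(1/N)$. By
\eqref{limA}--\eqref{limS}, applied to countably many test functions,
the limit $X$ satisfies \eqref{ctrl} with $v=u$. As $X\in\ms X_\gamma$,
it is a path, and so $X\in\mc S$. By the same limits, \eqref{entform}
converges in $L^1$ to
\[
\iint_{\Omega_T}E\cdot\sigma(u)E\,dx\,dt
+\sum_i\iint r_i(u)\,\Psi(\Gamma_i,1)\,d\mu_i\,dt,
\]
where $E$ and $\Gamma_i$ are evaluated at $(t,x,u)$. In view of
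\eqref{ctrl}, this is $I(X)$.
\end{proof}

\appendix

\section{Trace inequalities}

Since $\Omega$ is Lipschitz, $\Omega\cap B(x,r)$ contains a ball of
radius $cr$ for all $x\in\overline\Omega$ and $r\le1$. By (H1), it
follows that $|\Lambda(x,r)|$ is comparable to $(rN)^d$ for
$x\in\Lambda_N$ and $1/N\le r\le1$. It also follows that there is
$L\ge C_0$ such that each point of $\overline\Omega$ is within $L/N$ of
$\Lambda_N$.

For $g\ge0$, let
$P_rg(x)=\int_{\Omega\cap B(x,r)}g(z)\,|z-x|^{1-d}\,dz$. For $U$
Lipschitz on $\overline\Omega$, $x\in\overline\Omega$ and $r$ small,
\begin{equation}\label{pot}
\frac1{r^d}\int_{\Omega\cap B(x,r)}|U(y)-U(x)|\,dy\le C\,P_{Cr}|\nabla U|(x).
\end{equation}
In a convex set this follows by integrating along the rays from $x$. The
general case reduces to a half-space by a bi-Lipschitz flattening of the
boundary.

The next lemma is a form of the classical trace theorem of Adams
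\cite{A}. Recall that $M_ru(x)$ is the mean of $u$ over
$\Omega\cap B(x,r)$.

\begin{lemma}\label{l-trace}
Let $m$ be a measure on $\overline\Omega$ which satisfies \eqref{growth}
for all $0<r\le1$. For $r$ small,
\begin{equation}\label{schur}
\|P_rg\|_{L^2(m)}\le C\,r^{\kappa/2}\,\|g\|_{L^2(\Omega)} .
\end{equation}
The restriction of Lipschitz functions extends to a bounded operator
from $\mc H^1(\Omega)$ to $L^2(m)$, called the trace. It commutes with
composition by Lipschitz functions, and
$\|u-M_ru\|_{L^2(m)}\le Cr^{\kappa/2}\|\nabla u\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
The integral of $|z-x|^{-d+\kappa/2}$ over $z\in B(x,r)$ is
$Cr^{\kappa/2}$. By the Schwarz inequality,
\[
P_rg(x)^2\le Cr^{\kappa/2}\int_{\Omega\cap B(x,r)}g(z)^2\,|z-x|^{2-d-\kappa/2}\,dz .
\]
Summing \eqref{growth} over dyadic annuli gives
$\int_{B(z,r)}|z-x|^{2-d-\kappa/2}\,m(dx)\le Cr^{\kappa/2}$. This proves
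\eqref{schur}.

By \eqref{pot} and \eqref{schur}, the last inequality of the lemma holds
for Lipschitz functions. These are dense in $\mc H^1$, and $M_r$ is
bounded from $L^2(\Omega)$ to $C(\overline\Omega)$. So the trace exists
and satisfies the inequality. Finally, let $U_n$ be Lipschitz with
$U_n\to u$ in $\mc H^1$, and let $S:\bb R\to\bb R$ be Lipschitz. Then
$S(U_n)\to S(u)$ weakly in $\mc H^1$, while in $L^2(m)$ it converges to
$S$ of the trace of $u$. This proves the commutation.
\end{proof}

\begin{lemma}\label{l-dtrace}
Let $m^N$ satisfy \eqref{growth}. There are $C$ and $r_0>0$ such that,
for all weights $\omega_b\ge0$ and all $1/N\le r\le r_0$,
\[
\sum_xm^N(x)\av_{y\in\Lambda(x,r)}d_\omega(x,y)\le
C\,r^{\kappa/2}\Big(N^{2-d}\sum_b\omega_b^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $y\in\Lambda_N$, let $\Omega_y=\Omega\cap B(y,2L/N)$. These sets
have bounded overlap and volume comparable to $N^{-d}$. The functions
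\[
\psi_y(z)=\frac{(2L-N|z-y|)^+}{\sum_{y'\in\Lambda_N}(2L-N|z-y'|)^+}
\]
form a partition of unity on $\overline\Omega$, and
$|\nabla\psi_y|\le CN$. By (H1) there is $L'$ such that any two sites
within $2L/N$ of a point $z$ are joined by a chain of bonds inside
$B(z,L'/N)$. Put
\[
g(z)=N\sum_{b\subset B(z,L'/N)}\omega_b,\qquad\text{so that}\qquad
\|g\|^2_{L^2(\Omega)}\le CN^{2-d}\sum_b\omega_b^2 .
\]

Fix $x\in\Lambda_N$, and let $U=\sum_yd_\omega(x,y)\,\psi_y$. Over the
sites within $2L/N$ of $z$, the function $d_\omega(x,\cdot)$ oscillates
by at most $g(z)/N$. Hence $|\nabla U|\le Cg$ a.e., and
$|U-d_\omega(x,y)|\le g/N$ on $\Omega_y$. For $x'\in\Omega_x$ and
$y'\in\Omega_y$, this gives
\[
d_\omega(x,y)\le|U(y')-U(x')|+\{g(x')+g(y')\}/N .
\]
Average over $y'\in\Omega_y$ and $y\in\Lambda(x,r)$. All these points
satisfy $|y'-x'|\le Cr$, so $N^{-1}r^{-d}\le C|y'-x'|^{1-d}$. Together
with \eqref{pot}, we obtain
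\begin{equation}\label{pw}
\av_{y\in\Lambda(x,r)}d_\omega(x,y)\le C\,P_{Cr}g(x')+g(x')/N,
\qquad x'\in\Omega_x .
\end{equation}

Let $\overline m$ be obtained by spreading each mass $m^N(x)$ uniformly
over $\Omega_x$. By \eqref{growth}, its density is at most
$CN^{2-\kappa}$, and it satisfies \eqref{growth} for all $0<r\le1$ with
a constant independent of $N$. By \eqref{pw}, the sum to be estimated is
at most
\[
C\|P_{Cr}g\|_{L^2(\overline m)}+CN^{-1}\|g\|_{L^2(\overline m)}
\le C\,(r^{\kappa/2}+N^{-\kappa/2})\,\|g\|_{L^2(\Omega)},
\]
where we used \eqref{schur}. As $r\ge1/N$, the lemma follows.
\end{proof}

\section{Parabolic equations with measure sources}

The first lemma adapts an argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{l-chain}
Let $z\in L^2(0,T;\mc H^1)$ be bounded and weakly continuous in time.
Suppose that $(z,J,q)$ satisfies \eqref{cont}, with $J\in L^2$ and with
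$q_i\in L^1(dt\,d\mu_i)$ of any sign. Let $S$ be convex, with Lipschitz
derivative, on a closed interval containing the values of $z$. Then, for
$0\le s<t\le T$,
\[
\int_\Omega S(z_t)\,dx-\int_\Omega S(z_s)\,dx\le
\int_s^t\Big\{\la J_r,\nabla S'(z_r)\ra
+\sum_ik_i\int q_i\,S'(z_r)\,d\mu_i\Big\}\,dr .
\]
\end{lemma}

\begin{proof}
A bounded function $H\in\mc H^1$ is the limit in $\mc H^1$ of uniformly
bounded smooth functions. By Lemma \ref{l-trace}, a subsequence
converges $\mu_i$-a.e.\ to the trace of $H$. So \eqref{cont} holds for
such $H$.

For times $r<s$, redefine $z_r=z_s$, $J=0$ and $q=0$. Let $J^h$ and
$q^h$ be the averages of $J$ and $q$ over the time interval $[r-h,r]$.
By convexity and \eqref{cont}, for a.e.\ $r\in(s,t)$,
\begin{align*}
\frac1h\int_\Omega\{S(z_r)-S(z_{r-h})\}\,dx
&\le\frac1h\la z_r-z_{r-h},S'(z_r)\ra\\
&=\la J^h_r,\nabla S'(z_r)\ra+\sum_ik_i\int q_i^h\,S'(z_r)\,d\mu_i .
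\end{align*}
Integrate over $r\in(s,t)$ and let $h\to0$. On the right, $J^h\to J$ in
$L^2$ and $q_i^h\to q_i$ in $L^1$. The left side becomes
$h^{-1}\int_{t-h}^t\int_\Omega S(z_r)\,dx\,dr-\int_\Omega S(z_s)\,dx$.
Its lower limit is at least $\int S(z_t)\,dx-\int S(z_s)\,dx$, by the
weak continuity of $z$ and the convexity of $S$.
\end{proof}

\begin{lemma}\label{l-stab}
Let $(u,J,q)$ and $(v,J',q')$ be paths with $u_s=v_s$, and let $z=v-u$.
Suppose that, on a time interval $(s,s')$,
\[
|J'+D(v)\nabla v-J-D(u)\nabla u|\le g\,|z|+e,\qquad
k_i\sgn(z)\,(q_i'-q_i)\le e_i,
\]
for nonnegative $g,e\in L^2(dt\,dx)$ and $e_i\in L^1(dt\,d\mu_i)$. Put
$\bar g=g+|\nabla u|$ and $\bar e=\sum_i\|e_i\|_{L^1(dt\,d\mu_i)}$. Then,
with all space-time norms taken over $(s,s')$,
\begin{gather*}
\sup_{s\le t\le s'}\|z_t\|_{L^1(\Omega)}\le C\,(1+\|\bar g\|_2)\,\|e\|_2+\bar e,\\
\|\nabla z\|_2^2\le C\,\big\{\|\bar gz\|_2^2+\|e\|_2^2+\bar e\big\}.
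\end{gather*}
\end{lemma}

\begin{proof}
Since $D$ is Lipschitz, $J'-J=-D(v)\nabla z+R$ with
$|R|\le C\bar g|z|+e$. By ellipticity and Young's inequality,
\begin{equation}\label{young}
(J'-J)\cdot\nabla z\le-c\,|\nabla z|^2+C\,(\bar g^2z^2+e^2).
\end{equation}
For $a>0$, define $S$ by $S(0)=0$ and
$S'(\rho)=\max\{-1,\min\{\rho/a,1\}\}$. Then $|\rho|\le S(\rho)+a/2$
and $\nabla S'(z)=a^{-1}\mathbf 1\{|z|<a\}\nabla z$. Apply Lemma
\ref{l-chain} to the difference of the two paths. By \eqref{young},
\[
\|z_t\|_{L^1(\Omega)}\le Ca\,(1+\|\bar g\|_2^2)+Ca^{-1}\|e\|_2^2+\bar e .
\]
The infimum over $a$ gives the first estimate. The second follows from
Lemma \ref{l-chain} with $S(\rho)=\rho^2/2$, from \eqref{young}, and
from $|z|\le1$.
\end{proof}

We finally recall the weak Harnack inequality \cite{Mo,Tr}. Let
$\mathsf a(t,x)$ be a measurable symmetric matrix whose eigenvalues lie
in a compact subset of $(0,\infty)$. Let $w$ be a bounded nonnegative
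weak supersolution, of finite energy, of
$\partial_tw=\nabla\cdot(\mathsf a\nabla w)$ in $(0,T)\times B(x,2r)$.
Then, for $0<t_1<t_2<t_3<T$ and $O=B(x,r)$, there is a finite constant
$C$ such that
\begin{equation}\label{harnack}
\int_{t_1}^{t_2}\!\!\int_Ow\,dx\,dt\le C\essinf_{(t_3,T)\times O}w .
\end{equation}

\begin{lemma}\label{l-pos}
Let $\mathsf a$ be as above, and let $w\in\ms U$ satisfy
\[
\la w_t,H\ra-\la w_s,H\ra\ge-\int_s^t\la\mathsf a\nabla w_r,\nabla H\ra\,dr
\]
for all $s<t$ and all nonnegative $H\in C^\infty(\overline\Omega)$.
Assume that $\int_\Omega w_t\,dx>0$ for all $t>0$. Then for every
$\delta\in(0,T)$ there is $\epsilon>0$ such that $w_t\ge\epsilon$ a.e.,
for all $t\in[\delta,T]$.
\end{lemma}

\begin{proof}
By approximation, the hypothesis holds for nonnegative Lipschitz $H$.
Near a boundary point, flatten $\partial\Omega$ by a bi-Lipschitz shear,
which preserves volume. Reflect $w$ evenly across the resulting
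hyperplane, and reflect the transformed matrix accordingly. The test
functions need not vanish on $\partial\Omega$, so the reflected function
is a weak supersolution of an equation of the same type in a full ball.
Therefore $\overline\Omega$ is covered by finitely many relatively open
sets $O_1,\dots,O_n$ for each of which \eqref{harnack} holds.

For some $k$, the integral of $w$ over $(\delta/4,\delta/2)\times O_k$
is positive. By \eqref{harnack}, $w$ is bounded away from zero on
$(t,T)\times O_k$ for every $t>\delta/2$. A further application of
\eqref{harnack} transfers this property to each set $O_l$ which meets
$O_k$. As $\overline\Omega$ is connected, it holds for all of them. Weak
continuity turns the resulting almost everywhere bound into a bound at
every time $t\in[\delta,T]$.
\end{proof}

\end{document}
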